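# Optimal estimation of the Wigner distribution of single mode Gaussian states by a collective measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the mean and the quadrature variances $V_q,V_p$ of a single mode Gaussian state with known squeezing axis can be estimated from $N$ copies when every quantum measurement is allowed. We construct one fixed collective measurement, based on the angular momentum of the ensemble, whose estimates are exactly unbiased and whose errors have a closed form. It equals the heterodyne measurement on the mean. On the variances its error is asymptotically half that of the homodyne measurement, without the vacuum noise of the heterodyne measurement. For every mixed state and every $N\ge6$, no unbiased scheme can lower one of its two variance errors without raising the other. We then prove a sharp second order uncertainty relation between these two errors. It shows that, at a mixed state, their least possible sum over all unbiased schemes is

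$$
\frac{2(V_q^2+V_p^2)}{N-1}+\frac{2\,(V_qV_p+1/4)^2}{(V_q^2+V_p^2)(N-1)^2}+o(N^{-2}).
$$

The corresponding coefficient for locally unbiased estimation is also obtained.

## I. Introduction

The Wigner distribution of a Gaussian state is fixed by its mean and covariance matrix. Since the quadratures do not commute, this distribution cannot be sampled directly. Homodyne detection spends each copy on one quadrature, while heterodyne detection and the Arthurs-Kelly scheme [1] read both at the price of added noise. It is natural to ask how much of this loss is unavoidable.

Homodyne and heterodyne detection were compared in Refs. [2,3]. Kumar and Arvind [4] added the sequential and Arthurs-Kelly schemes to the comparison, for squeezed coherent thermal states with diagonal covariance matrix. They found that these two schemes at best reproduce heterodyne detection, and that the winner for variance estimation depends on the squeezing. Optimizations over wider classes of Gaussian measurements appear in Refs. [5–7].

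For unrestricted measurements, the sample complexity of Gaussian state tomography is known up to constants [8], and the Holevo bound can be computed efficiently [9]. Hayashi [10] gave an asymptotically optimal collective scheme for displaced thermal states, which have no squeezing. Squeezing and temperature obey the weak commutativity condition [11,12], so the Holevo bound for the two variances is $2(V_q^2+V_p^2)/N$. General attainability results for this bound are asymptotic and concern the order $1/N$ [13]. Finite-copy corrections have been studied in finite dimensions [14–16]. In particular, Zhang and Hayashi [16] reduce the finite-copy problem by Schur-Weyl duality and examine its quadratic correction.

Here we optimize the problem of Ref. [4] over all measurements. The value of the leading term is the known bound just quoted. To our knowledge, the following results are new:

1. An explicit, non-adaptive and exactly unbiased scheme attains the leading term at every state, with errors known exactly for all $N\ge6$.
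2. This scheme is exactly Pareto optimal at every mixed state.
3. The full trade-off between the two variance errors is determined at order $N^{-2}$, with matching upper and lower bounds.

Several tools are borrowed. Concentrating the displacement in one mode is due to Hayashi [10]. Measuring a Casimir operator is the analogue of the spectrum measurement of Keyl and Werner [17], here for the dual pair $O(M)\times SL(2,\mathbb R)$ [18]. Our lower bounds use the error operators of Arthurs and Goodman and of Ozawa [19], higher derivatives of the unbiasedness condition as in Bhattacharyya bounds [20], and the Lehmann-Scheffé argument [21].

Section II describes the ensemble and the schemes. Section III gives the errors and the lower bounds. Section IV modifies the measured observable to attain the whole trade-off, and Sec. V concludes. The longer proofs are in the appendices.

## II. Background

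### A. Description of the ensemble

We set $\hbar=1$. Let $\varrho(q_0,p_0;V)$ be the Gaussian state with mean $(q_0,p_0)$ and covariance matrix $V=\mathrm{diag}(V_q,V_p)$, where $V_qV_p\ge1/4$. All four parameters are unknown. We write

$$
\nu=\sqrt{V_qV_p},\qquad \mu=\frac1{2\nu},\qquad g=1+\mu^2,\qquad M=N-1\ge5 .
$$

Here $\mu$ is the purity, and the state is mixed if $\mu<1$.

A beam splitter network whose real orthogonal matrix has first row $(1,\dots,1)/\sqrt N$ acts as

$$
\varrho(q_0,p_0;V)^{\otimes N}\longmapsto\varrho(\sqrt Nq_0,\sqrt Np_0;V)\otimes\rho_V,\qquad \rho_V=\varrho(0,0;V)^{\otimes M}. \tag{1}
$$

With $A\circ B=(AB+BA)/2$, define on the last $M$ modes

$$
Q=\sum_j\hat q_j^2,\quad P=\sum_j\hat p_j^2,\quad D=\sum_j\hat q_j\circ\hat p_j,\quad L^2=\sum_{i<j}(\hat q_i\hat p_j-\hat q_j\hat p_i)^2 .
$$

We have $[Q,P]=4iD$. The squared angular momentum $L^2$ commutes with $Q$, $P$ and $D$.

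The wave functions on $\mathbb R^M$ split into sectors $l=0,1,\dots$ according to the degree of their spherical harmonic, and $L^2=l(l+M-2)$ in sector $l$. Write the radial function as $r^{-M/2}\chi(t)$ with $t=\ln r$. Then $Q=e^{2t}$ and $D=-i\,d/dt$, and the polar form of the Laplacian gives

$$
QP=(D+i)^2+\alpha^2,\qquad \alpha=l+\tfrac M2-1 . \tag{2}
$$

We will also need the operator

$$
H=M\left(\frac{L^2}{M-1}+\frac{M-2}4\right)=\frac M{M-1}\left(\alpha^2+\frac{M-2}4\right). \tag{3}
$$

We write $\|G\|_\rho=\|G\sqrt\rho\|_2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The operators $(Q-MV_q)/\sqrt M$, $(P-MV_p)/\sqrt M$ and $D/\sqrt M$ are normalized sums of independent centered terms. Hence each of their mixed moments in $\rho_V$ is bounded uniformly in $M$.

### B. Measurement schemes

A *scheme* is any positive operator valued measure (POVM) on the $N$ copies with outcome $(\tilde q,\tilde p,\tilde V_q,\tilde V_p)\in\mathbb R^4$. This includes collective, adaptive and non-Gaussian procedures. A scheme is *unbiased* if its mean outcome is $(q_0,p_0,V_q,V_p)$ for every state of the family.

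**Collective scheme $\mathcal C_0$:** Apply the network (1). Heterodyne the first mode and divide the outcome by $\sqrt N$ to obtain $(\tilde q,\tilde p)$. On the other modes, measure $L^2$ projectively and then homodyne every $\hat q_j$. Since $L^2$ commutes with $Q$, this measures the pair $(Q,l)$ jointly. Report

$$
\tilde V_q=\frac QM,\qquad \tilde V_p=\frac H{MQ}. \tag{4}
$$

Classically, $L^2/Q=P-D^2/Q$ is the residual sum of squares in the regression of the momenta on the positions. It loses only one of the $M$ degrees of freedom of $P$. Unlike $P$, its quantum version commutes with $Q$.

## III. Results

We use the distance measures of Ref. [4]:

$$
d_1=\mathbb E(\tilde q-q_0)^2+\mathbb E(\tilde p-p_0)^2,\qquad d_2=e_q+e_p,
$$

where $e_q=\mathbb E(\tilde V_q-V_q)^2$ and $e_p=\mathbb E(\tilde V_p-V_p)^2$. We only consider schemes with finite errors at the state in question. All asymptotic statements are for a fixed state.

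### A. Analytical expression of the distance measure $d_1$

Heterodyne detection adds $1/2$ to each variance, so $\mathcal C_0$ has

$$
d_1=\frac{V_q+V_p+1}N . \tag{5}
$$

By the bound of Yuen, Lax and Holevo [22], no unbiased scheme has a smaller $d_1$, even when $V$ is known.

### B. Analytical expression of the distance measure $d_2$

**Result 1.** *For every $N\ge6$, the scheme $\mathcal C_0$ is unbiased. At every state, pure or mixed, its errors are $e_q=2V_q^2/M$ and $e_p=c_MV_p^2$, where*

$$
c_M=\frac{2(1-\mu^2)^2}{M-1}+\frac{4\mu^2(1-\mu^2)}{M-2}+\frac{2\mu^4}{M-4}=\frac2M+\frac{2g^2}{M^2}+O(M^{-3}). \tag{6}
$$

*Proof.* The variable $Q/V_q$ is chi-squared with $M$ degrees of freedom. This gives the claims about $\tilde V_q$. With $u=1/(4V_q)=\mu^2V_p$, it also gives

$$
\mathbb E\,\frac{M-2}{4Q}=u,\qquad \mathrm{Var}\,\frac{M-2}{4Q}=\frac{2u^2}{M-4}. \tag{7}
$$

The position kernel of $\rho_V$ is proportional to $\exp[-|x+x'|^2/(8V_q)-V_p|x-x'|^2/2]$. On the sphere $|x|^2=|x'|^2=Q$, put $c=x\cdot x'/Q$. The kernel becomes

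$$
e^{-Q/(2V_q)}f(c),\qquad f(c)=e^{-z(1-c)},\qquad z=\kappa Q,\qquad\kappa=V_p-u. \tag{8}
$$

Thus, conditionally on $Q$, the angular state has kernel $f$ with respect to the normalized measure on the sphere.

Put $n=M-1$. On functions of $c$, the operator $L^2$ acts as $\mathcal L=-(1-c^2)\partial_c^2+nc\,\partial_c$. Taking a trace sets $c=1$. Since $\mathcal Lf=[ncz-(1-c^2)z^2]f$, we find

$$
\mathbb E[L^2|Q]=nz,\qquad \mathbb E[L^4|Q]=(\mathcal L^2f)(1)=n^2z+n(n+2)z^2 .
$$

Hence $\tilde V_p=L^2/(nQ)+(M-2)/(4Q)$ has conditional mean $\kappa+(M-2)/(4Q)$ and conditional variance $\kappa/Q+2\kappa^2/n$. By (7), its mean is $\kappa+u=V_p$ and its variance is

$$
\frac{2\kappa^2}{M-1}+\frac{4\kappa u}{M-2}+\frac{2u^2}{M-4}.
$$

This is (6). ∎

**Comparison with the earlier schemes:** With unbiased sample variances and unknown mean, the expressions of Ref. [4] read

$$
d_2^{\rm Hom}=\frac{4(V_q^2+V_p^2)}{N-2},\qquad d_2^{\rm Het}=\frac{2(V_q+\frac12)^2+2(V_p+\frac12)^2}{N-1}. \tag{9}
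$$

(Reference [4] has $N$ in both denominators.) Since $c_M\le2/(M-4)$, the scheme $\mathcal C_0$ beats homodyne detection at every state when $N\ge8$, and the ratio of the errors tends to $1/2$. It beats heterodyne detection whenever $N\ge4V_p+5$.

For arbitrary meter widths, the Arthurs-Kelly scheme adds noise variances with $n_qn_p\ge1/4$. The arithmetic-geometric mean inequality then gives

$$
Md_2=2(V_q+n_q)^2+2(V_p+n_p)^2\ge2(V_q^2+V_p^2)+4\nu+1 .
$$

In contrast, $\mathcal C_0$ has $Md_2\to2(V_q^2+V_p^2)$. This is the value obtained from $N$ noiseless classical samples of the Wigner distribution.

### C. Limits for arbitrary schemes

**Result 2.** *At a mixed state, every unbiased scheme has $e_q\ge2V_q^2/M$ and $e_p\ge2V_p^2/M$. If the first bound is attained, then $e_p\ge c_MV_p^2$.*

Thus $\mathcal C_0$ is Pareto optimal for every $N\ge6$, simultaneously at all mixed states. The proof is in Appendices A and B.

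Result 2 allows us to define the excess errors $\delta_q,\delta_p\ge0$ by

$$
e_q=V_q^2\left(\frac2M+\frac{\delta_q^2}{M^2}\right),\qquad e_p=V_p^2\left(\frac2M+\frac{\delta_p^2}{M^2}\right). \tag{10}
$$

**Result 3.** *At a mixed state, every unbiased scheme satisfies*

$$
\delta_q+\delta_p\ge\sqrt2\,(1+\mu^2)-C_\mu\sqrt{\frac{\ln M}M}, \tag{11}
$$

*where $C_\mu$ depends only on the purity.*

The mean of $[Q,P]$ vanishes on our states, so uncertainty relations based on that mean give nothing. The proof in Appendix C uses the fluctuations of the commutator instead.

### D. Average estimation efficiency

As in Ref. [4], let $V_q=\nu e^{-2r}$ and $V_p=\nu e^{2r}$, with $\nu=\langle n\rangle+1/2$ and $r$ uniform on $[-1,1]$. Since $c_M$ does not depend on $r$, the scheme $\mathcal C_0$ has

$$
\overline{d_2}=\frac{\nu^2\sinh4}{4}\left(\frac2M+c_M\right).
$$

Table I evaluates the closed forms at the ensemble size used in Ref. [4].

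**Table I.** The distance measure $d_2$ for $N=20$.

| Ensemble | Homodyne | Heterodyne | $\mathcal C_0$ | $2(V_q^2+V_p^2)/M$ |
|---|---|---|---|---|
| $r=0$, $\langle n\rangle=0$ | 0.111 | 0.211 | 0.060 | 0.053 |
| $r=0$, $\langle n\rangle=1$ | 1.000 | 0.842 | 0.490 | 0.474 |
| Average, $\langle n\rangle=0$ | 0.758 | 0.603 | 0.407 | 0.359 |
| Average, $\langle n\rangle=1$ | 6.82 | 3.86 | 3.35 | 3.23 |

## IV. Modified observable in the collective scheme

The scheme $\mathcal C_0$ puts the whole excess error on $V_p$. To share it between the quadratures, take $\theta\in[0,1]$ and define

$$
Y_\theta=\theta P+(1-\theta)HQ^{-1},\qquad X_\theta=HY_\theta^{-1}.
$$

For $\theta>0$, the operator $Y_\theta/\theta$ in sector $l$ is the radial operator $-\partial_r^2+(\alpha_\theta^2-\frac14)/r^2$, with $\alpha_\theta^2=\alpha^2+(1-\theta)H/\theta\ge9/4$. It is in the limit point case at both ends, and hence self-adjoint on its maximal domain [23]. It is positive and has no kernel.

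**Collective scheme $\mathcal C_\theta$:** Treat the first mode as before. Measure $l$ and $Y_\theta$, and report $\tilde V_q=X_\theta/M$ and $\tilde V_p=Y_\theta/M$.

To find the errors, we compare $X_\theta$ with $A_\theta=(1-\theta)Q+\theta HP^{-1}$. The Fourier transform exchanges $Q$ and $P$ and fixes $H$. Result 1 therefore gives $\langle A_\theta\rangle=MV_q$ and $\langle Y_\theta\rangle=MV_p$ at every state.

At a mixed state $\rho=\rho_V$, the argument leading to (A5), applied to $\mathcal C_0$, shows that the cross term between $P-MV_p$ and $HQ^{-1}-P$ vanishes. With $\gamma_M=M^2c_M-2M=2g^2+O(1/M)$, this gives

$$
\begin{aligned}
\|Y_\theta-MV_p\|_\rho^2&=V_p^2\,[2M+(1-\theta)^2\gamma_M],\\
\|A_\theta-MV_q\|_\rho^2&=V_q^2\,[2M+\theta^2\gamma_M].
\end{aligned}\tag{12}
$$

**Size of $\Delta=A_\theta-X_\theta$:** Let $\mathcal D$ be the span of polynomials times real centered isotropic Gaussians. It contains an eigenbasis of every $\rho_V$. Define the normal operator $U=[(D+i)^2+\alpha^2]/H$. By (2),

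$$
QY_\theta=H(\theta U+1-\theta).
$$

Equation (3) and $\alpha\ge M/2-1\ge3/2$ imply $1-2/M\le\alpha^2/H\le1$. Consequently,

$$
\mathrm{Re}\,U\ge\frac13,\qquad |U-1|\le\frac{4(D^2+1)}{(M-2)^2}+\frac2M . \tag{13}
$$

For $f\in\mathcal D$, the function $\phi=(\theta U+1-\theta)^{-1}Qf$ is square integrable and solves the differential equation $Y_\theta\phi=Hf$. It thus lies in the maximal domain, so $X_\theta f=\phi$. The case $\theta=1$ gives $HP^{-1}f=U^{-1}Qf$. Subtracting, we obtain

$$
\Delta f=\theta(1-\theta)\,\frac{(U-1)^2}{U(\theta U+1-\theta)}\,Qf .
$$

By (13) and the moment bounds of Sec. II A, at every state

$$
\|\Delta\|_\rho\le\frac94\left\|\left[\frac{4(D^2+1)}{(M-2)^2}+\frac2M\right]^2Q\right\|_\rho=O(1/M). \tag{14}
$$

Therefore $\mathcal C_\theta$ estimates $V_p$ without bias and $V_q$ with bias $O(M^{-2})$. By (12) and (14), its errors at every mixed state have the form (10) with

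$$
\delta_q^2=2\theta^2g^2+O(M^{-1/2}),\qquad \delta_p^2=2(1-\theta)^2g^2+O(M^{-1/2}). \tag{15}
$$

**Removal of the bias:** The operator $\Delta$ is symmetric on $\mathcal D$ and commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension [23]. Fix reference values $v_q,v_p$ and put $\eta=M^{-3/2}$.

- With probability $1-\eta$, run $\mathcal C_\theta$ and replace each variance estimate $\tilde V$ by $v+(\tilde V-v)/(1-\eta)$.
- With probability $\eta$, measure $\Delta$ and report $\tilde V_q=v_q+\Delta/(M\eta)$ and $\tilde V_p=v_p$.

The first mode is heterodyned in both cases. The means of the variance estimates are $\langle A_\theta\rangle/M$ and $\langle Y_\theta\rangle/M$, so the scheme is unbiased at every state. At $V=v$, the modification changes $M^2e_q$ and $M^2e_p$ by $O(\eta M+M^{-2}/\eta)=O(M^{-1/2})$. Equation (15) thus remains valid there.

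Hence every point of the boundary $\delta_q+\delta_p=\sqrt2\,g$ in (11) is attained asymptotically.

**Result 4.** *At every mixed state, the infimum of $d_2$ over all unbiased schemes is*

$$
d_2^{\rm opt}=\frac{2(V_q^2+V_p^2)}M+\frac{2\,(V_qV_p+\frac14)^2}{(V_q^2+V_p^2)\,M^2}+O\!\left(\frac{\sqrt{\ln M}}{M^{5/2}}\right). \tag{16}
$$

*It is attained to this accuracy together with the optimal value (5) of $d_1$.*

*Proof.* The Cauchy-Schwarz inequality gives

$$
V_q^2\delta_q^2+V_p^2\delta_p^2\ge\frac{V_q^2V_p^2}{V_q^2+V_p^2}(\delta_q+\delta_p)^2 .
$$

Since $gV_qV_p=V_qV_p+1/4$, Eq. (11) gives the lower bound. Equation (15) with $\theta=V_p^2/(V_q^2+V_p^2)$ gives the upper bound. ∎

A second order penalty persists under the weaker requirement that is usual in quantum metrology. A scheme is *locally unbiased* at $V$ if its mean outcome and the first derivatives of that mean are correct at $V$.

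**Result 5.** *Suppose the mean is known, so that $M=N$ centered copies are available. At a mixed state, the infimum of $d_2$ over all locally unbiased schemes is given by (16) with the second term multiplied by $1-h^2$, where $h=4\mu^2/(1+\mu^2)^2<1$.*

The proof is in Appendix D.

## V. Discussion and Conclusion

In variance estimation, neither the splitting of the ensemble nor the vacuum noise is a necessary cost. One angular momentum measurement followed by homodyne detection removes both at leading order, with no knowledge of the displacement, the temperature or the amount of squeezing. The incompatibility of the two variances first appears at order $N^{-2}$, where (11) and (16) quantify it sharply.

The results have the following limits. The lower bounds concern unbiased or locally unbiased schemes at mixed states. The expansions are not uniform in the state, and heterodyne detection can still beat $\mathcal C_0$ when the thermal photon number is large compared with $N$. Each $\mathcal C_\theta$ is a fixed measurement, but the best $\theta$ for $d_2$ and the exact removal of the bias are tuned to the state.

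The observable $L^2$ is quartic in the quadratures, and we have not proposed an optical implementation. Finding one, and obtaining the second order term when the squeezing axis is also unknown, are natural next problems.

## Appendix A: Error operators of an arbitrary scheme

Fix a mixed state. Squeezing all copies and rescaling the outcomes preserves unbiasedness and relative errors, so we may assume that its covariance matrix is $V^\circ=\mathrm{diag}(\nu,\nu)$. Then

$$
\rho:=\rho_{V^\circ}=(1-\lambda)^M\lambda^{\hat n},\qquad\lambda=\frac{2\nu-1}{2\nu+1}\in(0,1),
$$

where $\hat n$ is the total photon number. Its Wigner function is $W\propto e^{-(Q+P)/(2\nu)}$. Inside Wigner functions, $Q,P,D$ denote $|q|^2,|p|^2,q\cdot p$.

If an operator $\sigma$ has Wigner function $w$, the Moyal product gives

$$
\begin{aligned}
[Q,\sigma]&\leftrightarrow2i\,q\cdot\nabla_pw,& Q\circ\sigma&\leftrightarrow(Q-\tfrac14\nabla_p^2)w,\\
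[P,\sigma]&\leftrightarrow-2i\,p\cdot\nabla_qw,& P\circ\sigma&\leftrightarrow(P-\tfrac14\nabla_q^2)w,\\
[D,\sigma]&\leftrightarrow i(p\cdot\nabla_p-q\cdot\nabla_q)w,\quad& D\circ\sigma&\leftrightarrow(D+\tfrac14\nabla_q\cdot\nabla_p)w.
\end{aligned}\tag{A1}
$$

Let $\mathcal N_k$ be the complex span of the operators with Wigner functions $Q^iP^jW$, $i+j\le k$. It equals the span of the derivatives of $\rho_V$ at $V^\circ$ of order at most $k$. By (A1), $Q\circ\rho\leftrightarrow[Q-\mu^2P+M/(4\nu)]W$, and similarly for $P$. Since $\mu<1$, the space $\mathcal N_1$ is spanned by $\rho$, $Q\circ\rho$ and $P\circ\rho$.

**Analyticity.** The map $V\mapsto\rho^{-1/2}\rho_V$ is analytic in Hilbert-Schmidt norm near $V^\circ$. It suffices to check this for one mode. The Bargmann kernel of $\varrho(0,0;V)$ is

$$
C_V\exp[\lambda_V\bar zz'+\zeta_V(\bar z^2+z'^2)],
$$

with analytic coefficients and $(\lambda_V,\zeta_V)=(\lambda,0)$ at $V^\circ$. Up to a constant factor, multiplication by $\rho^{-1/2}$ replaces $\bar z$ by $\bar z/\sqrt\lambda$. At $V^\circ$ the resulting kernel is proportional to $e^{\sqrt\lambda\bar zz'}$. Its squared modulus times $e^{-|z|^2-|z'|^2}$ has a negative definite exponent. This persists for complex $V$ near $V^\circ$, and dominated convergence proves the claim.

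Let $E$ be a POVM on the $M$ modes whose outcome $(x,y)$ has finite second moments in $\rho$. For $\sigma=\sqrt\rho\,S$ with $S$ Hilbert-Schmidt, the Cauchy-Schwarz inequality gives

$$
\int|x|\,|\mathrm{Tr}\,\sigma\,dE|\le\Big(\int x^2\,\mathrm{Tr}\,\rho\,dE\Big)^{1/2}\|S\|_2 . \tag{A2}
$$

The mean outcome in $\rho_V$ is therefore analytic near $V^\circ$.

**Removal of the first mode.** Given an unbiased scheme, use (1) and freeze the first mode in the state it has at the fixed parameter values. This defines a POVM $E$ on $M$ modes, with outcome $(x,y)=M(\tilde V_q,\tilde V_p)$ and unchanged errors at $V^\circ$.

Take $V$ near $V^\circ$ with $V_q,V_p<\nu$. The frozen state is a Gaussian mixture of displaced states with covariance matrix $V$. Unbiasedness, (A2) and Fubini's theorem show that the mean of $(x,y)$ in $\rho_V$ is $M(V_q,V_p)$. By analyticity, this holds in a full neighborhood of $V^\circ$.

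**Error operators.** Naimark's theorem realizes $E$ by an isometry $J$ and commuting self-adjoint operators $X,Y$. Put

$$
\xi_1=(XJ-JQ)\sqrt\rho,\qquad\xi_2=(YJ-JP)\sqrt\rho,\qquad\varepsilon_j=\|\xi_j\|_2 .
$$

For $\sigma=\sqrt\rho\,S$, define $\ell_j(\sigma)=\mathrm{Tr}(J^\dagger\xi_jS)$. Then

$$
\ell_1(\sigma)=\int x\,\mathrm{Tr}\,\sigma\,dE-\mathrm{Tr}\,Q\sigma,\qquad|\ell_j(\sigma)|\le\varepsilon_j\|S\|_2, \tag{A3}
$$

and the formula for $\ell_2$ has $y$ and $P$. Let $G$ be a symmetric polynomial in the quadratures. Since $\rho^{-1/2}G\rho^{1/2}$ is again a polynomial, both $\ell_j(G\rho)$ and $\ell_j(\rho G)$ are defined. By (A3) they are complex conjugates, so

$$
\ell_j(G\circ\rho)=\mathrm{Re}\,\langle JG\sqrt\rho,\xi_j\rangle,\qquad|\ell_j(G\circ\rho)|\le\varepsilon_j\|G\|_\rho . \tag{A4}
$$

For an unbiased scheme, $\ell_j(\rho_V)=0$ near $V^\circ$, and hence $\ell_j$ vanishes on $\mathcal N_2$. Local unbiasedness of $E$ is equivalent to the vanishing of both $\ell_j$ on $\mathcal N_1$.

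In either case, (A4) shows that the cross term between $J(Q-M\nu)\sqrt\rho$ and $\xi_1$ vanishes, and likewise for $P$ and $\xi_2$. Therefore

$$
M^2e_q=2M\nu^2+\varepsilon_1^2,\qquad M^2e_p=2M\nu^2+\varepsilon_2^2 . \tag{A5}
$$

This proves the first part of Result 2. It also shows that $\delta_q=\varepsilon_1/\nu$ and $\delta_p=\varepsilon_2/\nu$.

## Appendix B: Exact optimality of the collective scheme

Suppose $\varepsilon_1=0$. Then $XJ=JQ$ on the vectors with finitely many photons, which form a core for $Q$. Hence $J$ intertwines the resolvents, and $f(X)J=Jf(Q)$ for every bounded Borel function $f$. The effects $J^\dagger1_A(Y)J$ of the outcome $y$ therefore commute with $Q$.

Average these effects over $O(M)$. This does not change the law of $y$ in any $\rho_V$. The averaged effects commute with both $Q$ and $O(M)$. Spherical harmonics of different degrees carry inequivalent irreducible representations, so by Schur's lemma these effects are functions of $(Q,l)$. Thus $y$ can be generated from $(Q,l)$ by a Markov kernel that does not depend on $V$.

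Let $\varphi(Q,l)$ be the conditional mean of $y$. Then $\mathrm{Var}\,y\ge\mathrm{Var}\,\varphi$. By Result 1, the function $\psi=\varphi-H/Q$ has mean zero for all $V$ near $V^\circ$. It remains to show that $\psi=0$.

By (8) and the Funk-Hecke formula, the density of $(Q,l)$ is proportional to

$$
Q^{M/2-1}e^{-\beta Q}w_l(\kappa Q),\qquad\beta=\kappa+\frac1{2V_q}.
$$

Here $w_l(z)$ is a positive multiple of $z^{1-M/2}I_{l+M/2-1}(z)$, with $I$ the modified Bessel function. In particular, $w_l(z)=\sum_{j\ge l}w_{lj}z^j$ with $w_{lj}\ge0$ and $w_{ll}>0$.

The pair $(\beta,\kappa)$ ranges over an open set with $\kappa>0$. For fixed $\beta$, the unnormalized mean of $\psi$ is an absolutely convergent power series in $\kappa$ that vanishes on an interval. Each coefficient therefore vanishes:

$$
\int_0^\infty Q^{j+M/2-1}e^{-\beta Q}\sum_{l\le j}w_{lj}\,\psi(Q,l)\,dQ=0 .
$$

This holds on an interval of $\beta$. By uniqueness of the Laplace transform, the finite sum vanishes for almost every $Q$. Induction on $j$ gives $\psi=0$. Hence $e_p\ge c_MV_p^2$, which completes the proof of Result 2. ∎

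## Appendix C: The second order uncertainty relation

Since $\sqrt2\,g<3$, we may assume $\varepsilon_1,\varepsilon_2\le3\nu$. All constants below depend only on $\nu$. Let $\omega$ be the operator with Wigner function $D^2W$. Using only that the $\ell_j$ vanish on $\mathcal N_1$, we first prove

$$
\ell_1(\omega)+\ell_2(\omega)=-2M\nu^3+O(\sqrt{M\ln M}). \tag{C1}
$$

**Commutation identity.** For vectors $f,f'$ with finitely many photons, the joint spectral theorem gives $\langle XJf,YJf'\rangle=\langle YJf,XJf'\rangle$. Write $XJ=JQ+(XJ-JQ)$, do the same for $Y$, and expand. For every $\tau=\sqrt\rho\,T\sqrt\rho$ with finitely many nonzero Fock matrix elements, this yields

$$
4i\,\mathrm{Tr}\,\tau D+\ell_1([P,\tau])+\ell_2([\tau,Q])+\mathrm{Tr}\,T(\xi_1^\dagger\xi_2-\xi_2^\dagger\xi_1)=0 . \tag{C2}
$$

The last term is at most $2\|T\|\varepsilon_1\varepsilon_2$ in modulus.

**Test operator.** We take $\tau$ to be a truncation of $\tau_0=D\circ\rho$. By (A1),

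$$
\begin{aligned}
\tau_0&\leftrightarrow gDW,&\qquad [P,\tau_0]&\leftrightarrow2ig\,(D^2/\nu-P)W,\\
\mathrm{Tr}\,\tau_0D&=gM\nu^2,& [\tau_0,Q]&\leftrightarrow2ig\,(D^2/\nu-Q)W .
\end{aligned}
$$

With $\tau_0$ in place of $\tau$, the first three terms of (C2) therefore sum to

$$
\frac{2ig}\nu\left[2M\nu^3+\ell_1(\omega)+\ell_2(\omega)\right]. \tag{C3}
$$

**Truncation.** Use the oscillator basis $|l,k\rangle$ with $\hat n=l+2k$. We suppress the label of the harmonic, on which all our operators act trivially. With $K_+=K_-^\dagger=\frac12\sum_j\hat a_j^{\dagger2}$, we have [18]

$$
Q,P=\hat n+\tfrac M2\pm(K_++K_-),\qquad D=i(K_+-K_-),
$$

$$
K_+|l,k\rangle=\sqrt{(k+1)(k+l+M/2)}\;|l,k+1\rangle .
$$

Let $\Pi$ project onto $k\le C\ln M$ and $l\le CM$, and put $\tau=\Pi\tau_0\Pi$. Then $T=\frac12(\lambda+\lambda^{-1})\Pi D\Pi$, so $\|T\|=O(\sqrt{M\ln M})$.

Let $R=\tau_0-\tau$, and let $\sigma$ be any of $R$, $[P,R]$ and $[R,Q]$. Row $(l,k)$ of $\rho^{-1/2}\sigma$ has at most five nonzero entries. Each is bounded by a constant times $(l+k+M)^2\langle l,k|\rho|l,k\rangle^{1/2}$. The row vanishes outside the event

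$$
\mathcal B=\{k>C\ln M-2\ \text{ or }\ l>CM\}.
$$

Consequently,

$$
\|\rho^{-1/2}\sigma\|_2^2=O\!\left(\mathbb E[(\hat n+M)^4\,1_{\mathcal B}]\right)=O\!\left(M^4\Pr(\mathcal B)^{1/2}\right).
$$

In the state $\rho$ we have $\Pr(k\ge j)=\lambda^{2j}$. Also $l\le\hat n$, and $\hat n$ is a sum of $M$ independent geometric variables. For a sufficiently large constant $C$, the last display is therefore $O(M^{-2})$.

By (A3) and $\|D\|_\rho=O(\sqrt M)$, replacing $\tau$ by $\tau_0$ changes the first three terms of (C2) by $O(M^{-1/2})$. Together with (C3), this proves (C1).

**Conclusion of the proof.** Put $B=(Q-P)/2$. By (A1),

$$
\begin{aligned}
D\circ(D\circ\rho)&\leftrightarrow\left[g^2D^2+\tfrac g4\big(M-(Q+P)/\nu\big)\right]W,\\
[D,[D,\rho]]&\leftrightarrow\left[2(Q+P)/\nu-4B^2/\nu^2\right]W .
\end{aligned}
$$

Now use $D^2\circ\rho=D\circ(D\circ\rho)+\frac14[D,[D,\rho]]$ and $1/\nu^2=hg^2$, with $h$ as in Result 5. Up to multiples of $W$ and $(Q+P)W$,

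$$
D^2\circ\rho\leftrightarrow g^2(D^2-hB^2)W,\qquad B^2\circ\rho\leftrightarrow g^2(B^2-hD^2)W . \tag{C4}
$$

The second relation follows from the first by a phase rotation through $\pi/4$, which fixes $\rho$ and $Q+P$ and exchanges $D^2$ with $B^2$.

The operators $D$ and $B$ are sums of $M$ independent centered terms, with

$$
\langle D^2\rangle=\langle B^2\rangle=gM\nu^2,\qquad\langle DB\rangle=-iM\nu .
$$

Their fourth moments are given by the ordered pairings, up to $O(M)$. Hence, for fixed real $t$,

$$
\mathrm{Var}(D^2+tB^2)=2M^2\nu^4g^2(1-2th+t^2)+O(M). \tag{C5}
$$

For an unbiased scheme, $\ell_j$ vanishes on $\mathcal N_2$, which contains the operator with Wigner function $B^2W$. Equations (C4), (A4) and (C5) then give

$$
g^2|\ell_j(\omega)|=\left|\ell_j\big((D^2-\langle D^2\rangle)\circ\rho\big)\right|\le\sqrt2\,M\nu^2g\,\varepsilon_j\,[1+O(1/M)].
$$

Inserting this in (C1) yields $\varepsilon_1+\varepsilon_2\ge\sqrt2\,\nu g-O(\sqrt{\ln M/M})$. This is Result 3. ∎

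## Appendix D: Locally unbiased schemes

**Lower bound.** Put $G=D^2+hB^2$. By (C4), $G\circ\rho=g^2(1-h^2)\,\omega$ modulo $\mathcal N_1$. By (C5),

$$
\mathrm{Var}\,G=2M^2\nu^4g^2(1-h^2)+O(M).
$$

Applying (A4) to $G-\langle G\rangle$ and using (C1), we obtain

$$
\delta_q+\delta_p\ge g\sqrt{2(1-h^2)}-O(\sqrt{\ln M/M}). \tag{D1}
$$

**Upper bound.** Put $Q'=Q-M\nu$, $P'=P-M\nu$ and $\Sigma=Q'+P'$. Let $\mathcal O(M^s)$ denote $M^s$ times a polynomial in $Q'/\sqrt M$, $P'/\sqrt M$ and $D/\sqrt M$ with bounded degree and coefficients. Such an operator has $\|\cdot\|_\rho=O(M^s)$.

Measure the commuting observables $l$ and $F=\theta P'-(1-\theta)Q'$. Note that

$$
Q'=\theta\Sigma-F,\qquad P'=(1-\theta)\Sigma+F,\qquad B=(\theta-\tfrac12)\Sigma-F .
$$

Equation (2) gives $\alpha^2-1=Q\circ P-D^2$. From the outcomes we can therefore compute

$$
\begin{aligned}
s_0&=\frac{\alpha^2-1-M^2\nu^2}{M\nu}=\Sigma+\frac{\Sigma^2/4-B^2-D^2}{M\nu}=\Sigma+\mathcal O(1),\\
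b&=(\theta-\tfrac12)s_0-F=B+\mathcal O(1),\\
s_1&=s_0-\frac{s_0^2/4-(1-h)b^2}{M\nu}=\Sigma-\frac G{M\nu}+\mathcal O(M^{-1/2}).
\end{aligned}
$$

Let $X'$ and $Y'$ be $\theta s_1-F$ and $(1-\theta)s_1+F$ with their means in $\rho$ subtracted. Then $X'=Q'+Z_1$ and $Y'=P'+Z_2$, where

$$
\big(\|Z_1\|_\rho,\|Z_2\|_\rho\big)=(\theta,1-\theta)\,\nu g\sqrt{2(1-h^2)}+O(M^{-1/2}).
$$

It remains to impose local unbiasedness. Use the real part of the Hilbert-Schmidt inner product. The vectors $u_1=Q'\sqrt\rho$ and $u_2=P'\sqrt\rho$ have a Gram matrix with eigenvalues $M(2\nu^2\pm\frac12)$, both of order $M$. Decompose

$$
Z_j\sqrt\rho=\sum_i\Lambda_{ji}u_i+\zeta_j,\qquad\zeta_j\perp u_1,u_2 .
$$

The real matrix $\Lambda$ is $O(M^{-1/2})$, and $\|\zeta_j\|_2\le\|Z_j\|_\rho$. Report

$$
(x,y)^T=M\nu\,(1,1)^T+(1+\Lambda)^{-1}(X',Y')^T .
$$

The error operators of this scheme are the components of $(1+\Lambda)^{-1}\zeta$. They are orthogonal to $\sqrt\rho$, $u_1$ and $u_2$, so the scheme is locally unbiased by (A4). Moreover, $\varepsilon_j\le\|Z_j\|_\rho+O(M^{-1/2})$.

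Thus (D1) is attained asymptotically for every $\theta$. Optimizing over $\theta$ as in Result 4 proves Result 5. ∎

## References

[1] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[2] J. Řeháček, Y. S. Teo, Z. Hradil, and S. Wallentowitz, Sci. Rep. **5**, 12289 (2015).

[3] Y. S. Teo *et al.*, arXiv:1701.07539.

[4] C. Kumar and Arvind, arXiv:2109.13674.

[5] M. F. B. Cenni, L. Lami, A. Acín, and M. Mehboudi, arXiv:2110.02098.

[6] J. Navarro, S. Morelli, M. Sanz, and M. Mehboudi, arXiv:2512.20534.

[7] L. A. M. Souza, E. Russo, G. Adesso, and R. Lo Franco, arXiv:2611.39052.

[8] S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, and F. Witteveen, arXiv:2607.11847.

[9] S. Chang, M. G. Genoni, and F. Albarelli, arXiv:2504.17873.

[10] M. Hayashi, arXiv:quant-ph/9809002.

[11] D. Šafránek, arXiv:1801.00299.

[12] S. Ragy, M. Jarzyna, and R. Demkowicz-Dobrzański, Phys. Rev. A **94**, 052108 (2016).

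[13] Y. Yang, G. Chiribella, and M. Hayashi, arXiv:1802.07587.

[14] M. Hayashi and K. Matsumoto, J. Math. Phys. **49**, 102101 (2008).

[15] Y. L. Len, arXiv:2109.07430.

[16] J. Zhang and M. Hayashi, arXiv:2610.38299.

[17] M. Keyl and R. F. Werner, Phys. Rev. A **64**, 052311 (2001).

[18] R. Howe and E.-C. Tan, *Non-Abelian Harmonic Analysis* (Springer, 1992).

[19] E. Arthurs and M. S. Goodman, Phys. Rev. Lett. **60**, 2447 (1988); M. Ozawa, Phys. Lett. A **320**, 367 (2004).

[20] Y. Tsuda, arXiv:quant-ph/0611182.

[21] E. L. Lehmann and G. Casella, *Theory of Point Estimation*, 2nd ed. (Springer, 1998).

[22] H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory **19**, 740 (1973); A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982), Chap. VI.

[23] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Sec. X.1 and its appendix.
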